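\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[centering, hmargin=1in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\kum}{Kum}

\title{Rational maps of K3 surfaces with affine monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a dominant rational map from a K3 or abelian surface to a K3 surface is a quotient map or preserves genus one fibrations, unless some branch curve has local monodromy fixing more than $1/483$ of the sheets. There is no restriction on the degree or on the surfaces. We deduce a condition on the period lattices for the existence of a map with solvable, or more generally affine, monodromy. For such maps, Shafarevich's proposed existence criterion fails in every Picard number up to $18$, and the Kummer sandwich theorem has a converse at all large primes.
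\end{abstract}

\maketitle

\section{Introduction}

A Kummer surface comes with a rational map of degree two from an abelian surface, and it receives many more maps from K3 surfaces. Morrison \cite{Mo} described by their period lattices the K3 surfaces with a Shioda--Inose structure, Mehran \cite{Me} those which are double covers of a Kummer surface, and Ma \cite{Ma} those which cover a Kummer surface in any degree. These results belong to a question of Shafarevich \cite[Question 1.1]{N4}: is there a dominant rational map $X\dto Y$ between two K3 surfaces whenever there is a Hodge isometry
\begin{equation}\label{similar}
T_X\otimes\Q\simeq T_Y(n)\otimes \Q
\end{equation}
for some $n>0$? The answer is yes in Picard number $\rho\geq 19$ (\cite{In}, \cite{N4}), and it is yes when $Y$ is dominated by a Kummer surface \cite{Ma}. By Ma's Kummer sandwich theorem, the latter holds if $Y$ has a Shioda--Inose structure.

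These theorems construct maps, by composing quotients by symplectic automorphisms, isogenies of abelian surfaces and fibrewise isogenies of genus one fibrations. Excluding maps is a different matter, since the degree is unbounded and the map need not be Galois. Galois maps are governed by Nikulin's theory \cite{N2}; see also \cite{BSV} and \cite{Ve}. For $\rho=1$, Dedieu \cite{De} found numerical constraints on self-maps. Non-existence statements for very general surfaces are given in \cite{Ch} and \cite{KK}, although the case of self-maps is listed as open in \cite[Problem 8]{Pr}. We do not use these statements.

In this paper we classify, in all degrees and all Picard numbers, the maps whose local monodromies have few fixed points. Theorem \ref{main} says that if a loop around each branch curve fixes at most $1/483$ of the sheets, then either the Galois closure is birational to a K3 or abelian surface, or the map preserves genus one fibrations. The hypothesis is automatic when the monodromy is a group of affine transformations over $\mathbb F_p$ with $p\geq487$.

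We then turn to periods. Call a map \emph{$p$-affine} if it is a composition of maps of degree prime to $p$ and of maps with primitive affine monodromy over $\mathbb F_p$. For $p\ge 11$, this includes all compositions of the three constructions above and of maps with solvable monodromy. Suppose that $p\geq 487$ and that $T_Y$ has no complex multiplication by $\sqrt{-1}$ or $\sqrt{-3}$. Theorem \ref{periods} shows that a $p$-affine map $X\dto Y$ forces a Hodge embedding
$$T_X(m)\hookrightarrow T_Y\qquad\text{or}\qquad T_A(m)\hookrightarrow T_Y,$$
where $m$ is prime to $p$ and $A$ is an abelian surface. Two consequences follow. Among the K3 surfaces with $T_Y\subset T_A$ of index prime to all $p<487$, and with no such complex multiplication, the ones dominated by an abelian surface through a solvable map are exactly those with a Shioda--Inose structure (Theorem \ref{sandwich}). Moreover, Shafarevich's criterion holds for solvable maps in Picard number $\rho$ if and only if $\rho\geq19$ (Theorem \ref{threshold}).

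We do not settle Shafarevich's question for arbitrary maps. The method says nothing when some local monodromy fixes most of the sheets, as a transposition does in large degree.

The idea of controlling a cover by fixed point ratios comes from the work of Guralnick and Thompson \cite{GT} on covers of $\PP^1$, and the model for our statement is Ritt's theorem \cite{Ri} on rational functions solvable by radicals. In place of the Riemann--Hurwitz formula we use the negativity of the ramification divisor. The extreme case of this argument, that a totally ramified branch curve is a $(-2)$-curve, appears in \cite[\S2]{KK}.

\section{Lattices and rational maps of K3 surfaces}

All surfaces are complex and projective. For a K3 or abelian surface $X$, the period lattice $T_X$ is the orthogonal complement of the N\'eron--Severi lattice in $H^2(X,\Z)$. The Hodge structure $T_X\otimes\Q$ is irreducible. We write $T(m)$ for the lattice $T$ with its form multiplied by $m$, and $U$ for the hyperbolic plane. A \emph{Hodge embedding} preserves the forms and the Hodge decompositions.

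\begin{theorem}\label{morrison}\cite[Corollary 2.6, Theorem 6.3]{Mo}
A K3 surface $Y$ has a Shioda--Inose structure if and only if $T_Y$ embeds primitively in $U^3$. An even lattice of signature $(2,r-2)$ always embeds primitively in $U^3$ if $r\le3$. If $r=4$ or $5$, it does so if and only if it has $U^{r-3}$ as an orthogonal summand.
\end{theorem}

\begin{theorem}\label{ma}\cite[\S\S2--3]{Ma}
\begin{enumerate}
\item A K3 surface with a Shioda--Inose structure is the image of a Kummer surface by a rational map of degree two.
\item If $X$ and $Y$ are K3 surfaces of Picard number at least $13$ and there is a Hodge embedding $T_X\hookrightarrow T_Y$, then there is a map $X\dto Y$ composed of fibrewise isogenies of genus one fibrations.
\end{enumerate}
\end{theorem}

For a K3 surface $X$ with a genus one fibration, let $J^n(X)$ be the K3 surface whose generic fibre is $\mathrm{Pic}^n$ of the generic fibre of $X$. Put $J=J^0(X)$.

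\begin{theorem}\label{torsor}\textup{(}\cite{Ca}, \cite[Chapters 11 and 14]{Hu}\textup{)}
The Tate--Shafarevich group of $J$ is isomorphic to $\mathrm{Hom}(T_J,\Q/\Z)$. The torsor of class $\alpha$ is a K3 surface whose period lattice is Hodge isometric to $\ker\alpha$. If $X$ has class $\alpha$, then $J^n(X)$ has class $n\alpha$. In particular there is a Hodge embedding $T_X\hookrightarrow T_{J^n(X)}$.
\end{theorem}

Let $f:X\dto Y$ be a dominant rational map of degree $d$, where each of $X$ and $Y$ is a K3 or abelian surface. Its \emph{monodromy group} is the Galois group of the normal closure of $\C(X)/\C(Y)$, acting on the $d$ sheets. The map is \emph{indecomposable} if $d>1$ and there is no proper intermediate field, that is, if this action is primitive. An intermediate field has Kodaira dimension zero and geometric genus one, so it is again the function field of a K3 or abelian surface.

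\begin{lemma}\label{basic}
\begin{enumerate}
\item The map $f_*$ is a Hodge embedding $T_X(d)\hookrightarrow T_Y$ of finite index.
\item Let $Z$ be a normal model of $X$ on which $f$ is a morphism $g:Z\to Y$. The curves of $Z$ which are contracted by $g$, or along which $g$ ramifies, are rational, and their intersection matrix is negative definite.
\end{enumerate}
\end{lemma}

Intersection numbers on normal surfaces are those of Mumford \cite{Mu}.

\begin{proof}
Take a resolution $Z'\to Z$ with a birational morphism $\pi:Z'\to X$, and let $g':Z'\to Y$ be the induced map. We identify $T_{Z'}$ with $T_X$. The map $g'^*:T_Y\to T_X$ multiplies the form by $d$, and by irreducibility it is an isomorphism over $\Q$. Since $g'_*g'^*=d$, we get (1).

The pull-backs to $Z'$ of the holomorphic two-forms of $X$ and $Y$ are proportional. Hence the critical locus of $g'$ is the exceptional locus of $\pi$. It contains the strict transforms of the curves in (2) and the exceptional curves of $Z'\to Z$. Its components are rational and have negative definite intersection matrix. This gives (2).
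\end{proof}

From now on $Y$ is a K3 surface. Let $B=\sum B_i$ be the reduced branch divisor of the normalization of $Y$ in $\C(X)$. By purity, the cover is \'etale over $Y\setminus B$. The curves $B_i$ are rational by Lemma \ref{basic}, but we know nothing in advance about their singularities.

\begin{definition}
Let $\varphi_i$ be the proportion of the $d$ sheets fixed by a small loop around $B_i$. The \emph{fixed point ratio} of $f$ is $\varphi(f)=\max_i\varphi_i$, with $\varphi(f)=0$ if $B=0$.
\end{definition}

If the monodromy group is a group of affine transformations of $\mathbb F_p^k$, acting on $d=p^k$ points, then $\varphi(f)\leq1/p$. Indeed the fixed set of a non-trivial element is empty or a proper affine subspace.

Let $\sigma:\widetilde Y\to Y$ be obtained by blowing up, as long as there is one, a point where the reduced total transform of $B$ does not have simple normal crossings. In particular the strict transforms $\widetilde B_i$ are smooth. For each centre $q$, proper or infinitely near, let $m_{iq}$ be the multiplicity at $q$ of the strict transform of $B_i$. Put
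$$M_q=\sum_i m_{iq},\qquad b_i=\sum_q m_{iq}(M_q-1),\qquad \nu_i=-\widetilde B_i^{\,2}.$$
As $B_i$ is rational, adjunction gives
\begin{equation}\label{adj}
B_i^2=-2+\sum_q m_{iq}(m_{iq}-1).
\end{equation}

\section{Classification Theorem}

In this section we classify the maps of small fixed point ratio. As a corollary we describe the indecomposable ones whose degree has a large prime factor.

\begin{theorem}\label{main}
Let $f:X\dto Y$ be a dominant rational map from a K3 or abelian surface to a K3 surface. If $\varphi(f)\leq 1/483$, then one of the following holds.
\begin{enumerate}
\item[(a)] There are a K3 or abelian surface $W$ and finite groups $H\subset G$ of symplectic automorphisms of $W$ such that $f$ is birational to $W/H\to W/G$.
\item[(b)] There are genus one fibrations on $X$ and $Y$ such that $f$ sends general fibres to fibres.
\end{enumerate}
\end{theorem}

\begin{proof}
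Write $\varphi=\varphi(f)$. Lemmas \ref{blowups} and \ref{key} below show that $2\le\nu_i\leq2+2b_i$, and that every non-zero nef divisor $P=\sum a_iB_i$ with $a_i\geq0$ satisfies
$(1-2\varphi)P^2<\varphi\sum\nu_ia_i^2$. Under our hypothesis this gives
\begin{equation}\label{481}
481\,P^2<\sum_i\nu_ia_i^2 .
\end{equation}

We first use \eqref{481} to bound the singularities of $B$. Let $\Gamma$ be the graph whose vertices are the $B_i$, with $\sum_qm_{iq}m_{jq}$ edges between $B_i$ and $B_j$ for $i\neq j$, and $\sum_q\binom{m_{iq}}2$ loops at $B_i$. The valency of $B_i$ is $b_i$. By Noether's formula, the number of edges between $B_i$ and $B_j$ is the sum of the local intersection numbers $(B_i\cdot B_j)_y$ over the points $y$ where $B$ does not have simple normal crossings. If $B_i$ and $B_j$ pass through such a point, then either a third component passes through it, or $(B_i\cdot B_j)_y\geq2$. Hence every edge of $\Gamma$ lies on a cycle of length at most three.

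\smallskip
\noindent\textit{Claim:} Every connected component of $\Gamma$ is an isolated vertex or a cycle of length at most three. In particular $\nu_i\leq6$ for all $i$.

\smallskip
Assume the claim, and suppose that the intersection matrix of $B$ is not negative definite. We construct a non-zero nef divisor $F=\sum n_iB_i$, with integers $n_i\geq0$, as follows.

If $\Gamma$ has an edge, let $F$ be the sum of the vertices of one of its cycles. For each such vertex, \eqref{adj} gives $F\cdot B_i\geq b_i-2=0$. Thus $F$ is nef, and $\sum\nu_in_i^2\leq18$.

If $\Gamma$ has no edge, then $B$ is a simple normal crossing union of $(-2)$-curves and every $\nu_i$ equals $2$. Take a minimal set of components which is not negative definite. It has at most $20$ elements, because its proper subsets are linearly independent and span negative definite sublattices of the N\'eron--Severi lattice. Its dual graph is connected and is not a Dynkin diagram, so it contains an extended Dynkin diagram as a subgraph. Let the $n_i$ be the usual multiplicities on this subgraph. Then $F$ is nef. The sum $\sum n_i^2$ is at most $20$ in type $\widetilde A$ and at most $68$ in type $\widetilde D$. It equals $24$, $48$, $120$ in types $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$. Thus $\sum \nu_in_i^2\leq240$.

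In both cases \eqref{481} gives $F^2=0$, so $F$ is orthogonal to its own components. Suppose that $F\cdot B_j>0$ for some other component $B_j$. Since $B_j^2\geq-2$, the divisor $P=2F+B_j$ is nef and $P^2\geq2$. The right side of \eqref{481} is at most $4\cdot18+6$ in the first case and at most $4\cdot240+2=962$ in the second. The left side is at least $962$, a contradiction. Therefore $F\cdot B_j=0$ for all $j$.

By \cite{PS}, $F$ is linearly equivalent to a multiple of the fibre of a genus one fibration on $Y$. The curve $B$ is contained in fibres. With the notation of the proof of Lemma \ref{basic}, the critical values of $g'$ lie in the union of $B$ and a finite set. So the preimage in $Z'$ of a general fibre is a disjoint union of smooth curves of genus one, and it misses the exceptional locus of $\pi$. The Stein factorization of $Z'\to\PP^1$ therefore descends to a genus one fibration on $X$. This is (b).

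Suppose now that $B$ is negative definite. It then contracts to rational double points of a surface $\overline Y$. The normalization $\overline W$ of $\overline Y$ in the Galois closure of $\C(X)/\C(Y)$ is \'etale over the smooth locus of $\overline Y$. Locally it is a quotient of $\C^2$ by a finite subgroup of $\mathrm{SL}_2(\C)$. Thus the two-form of $Y$ pulls back to a nowhere vanishing form on the minimal resolution $W$ of $\overline W$, and $W$ is a K3 or abelian surface. The Galois group acts on $W$ and fixes this form. This is (a).

\smallskip
\noindent\textit{Proof of the claim:} Consider a component of $\Gamma$ with $s$ vertices, $e\geq1$ edges and first Betti number $\beta=e-s+1$. We have $\beta\geq1$. If $\beta=1$, the component is a cycle of length at most three, since each edge lies on such a cycle. Assume $\beta\geq2$.

Starting from one vertex, we can reach all the vertices by repeatedly choosing an edge which leads to a new vertex and adding a cycle of length at most three through it. Each step adds at most two vertices and increases the Betti number. Hence $s\leq2\beta+1$ and $e\leq3\beta$. Let $P$ be the sum of the vertices of the component. By \eqref{adj}, each of them satisfies $P\cdot B_i\geq b_i-2\geq0$. So $P$ is nef and $P^2\geq2e-2s=2(\beta-1)$. Summing over the same vertices,
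$$\sum\nu_i\leq2s+4e\leq16\beta+2\leq34(\beta-1)\leq17P^2 .$$
This contradicts \eqref{481}.
\end{proof}

The two lemmas used above need no hypothesis on $\varphi(f)$.

\begin{lemma}\label{blowups}
For each $i$ we have $2\leq\nu_i\leq2+2b_i$.
\end{lemma}

\begin{proof}
Blowing up $q$ lowers the self-intersection by $m_{iq}^2$, so \eqref{adj} gives $\nu_i=2+\sum_qm_{iq}$. The centres with $M_q\geq2$ contribute at most $b_i$ to this sum.

A centre with $M_q=1$ lies over a singular point $y$ of $B$, on the strict transform of exactly one branch $\gamma$ of $B$ at $y$, and this strict transform is smooth. Let $m$ be the multiplicity of $\gamma$ at $y$. At the first such centre on $\gamma$ there are at most two exceptional curves, and $\gamma$ meets each with multiplicity at most $m$. After at most $m$ blow-ups, $\gamma$ is separated from both and meets the exceptional locus transversally at a smooth point. Thus $\gamma$ carries at most $m\leq m(M_y-1)$ centres with $M_q=1$. Summing over the branches of $B_i$, these centres also contribute at most $b_i$.
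\end{proof}

\begin{lemma}\label{key}
Let $P=\sum a_iB_i$ be a non-zero nef divisor with $a_i\geq0$. Then
$$P^2<\varphi(f)\Big(2P^2+\sum_i\nu_ia_i^2\Big).$$
\end{lemma}

\begin{proof}
Let $h:Z\to\widetilde Y$ be the normalization of $\widetilde Y$ in $\C(X)$, and put $g=\sigma\circ h$. Let $C_i$ be the sum of the components of $h^{-1}(\widetilde B_i)$ along which $h$ is unramified. Then $h_*C_i=d\varphi_i\widetilde B_i$.

The map $h$ is branched within a simple normal crossing divisor. Its germ at any point of $Z$ is therefore dominated by a map $(u,v)\mapsto(u^n,v^n)$, under which the preimage of each axis is irreducible. Hence the components of $h^{-1}(\widetilde B_i)$ are pairwise disjoint, and the projection formula gives
$$C_i^2=C_i\cdot h^*\widetilde B_i=-d\varphi_i\nu_i,\qquad C_i\cdot g^*P=d\varphi_i\,B_i\cdot P .$$

Every component of the divisor $D=g^*P-\sum a_iC_i$ is contracted by $g$ or is a ramification curve of $g$. Also $D\neq0$, because each $B_i$ is a branch curve. Lemma \ref{basic} gives $D^2<0$. Since $C_i\cdot C_j\geq0$ for $i\neq j$,
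$$0>\frac{D^2}{d}\geq P^2-\sum_i\varphi_i\big(2a_i\,B_i\cdot P+\nu_ia_i^2\big).$$
Each bracket is non-negative, so we may replace $\varphi_i$ by $\varphi(f)$.
\end{proof}

\begin{corollary}\label{indec}
Let $f:X\dto Y$ be an indecomposable map from a K3 or abelian surface to a K3 surface. Assume that $\varphi(f)\leq1/483$ and that $\deg f$ is divisible by a prime $p\geq29$. Then one of the following holds.
\begin{enumerate}
\item An abelian surface dominates $Y$ by a map of degree prime to $p$.
\item $Y$ has a genus one fibration with constant $j$-invariant $0$ or $1728$.
\item $X$ is a K3 surface with a genus one fibration, $Y\simeq J^p(X)$, and $f$ is the map $x\mapsto \mathcal O(px)$ on the fibres. Its degree is $p^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider first case (a) of Theorem \ref{main}. The prime $p$ divides $|G|$. A symplectic automorphism of finite order of a K3 surface has order at most $8$ \cite{N2}, so $W$ is abelian. Let $N\subset G$ be the subgroup of translations. Then $G/N$ embeds in $\mathrm{GL}(H_1(W,\Z))=\mathrm{GL}_4(\Z)$, and its order has no prime factor greater than $5$. The map $W/N\dto Y$ gives (1).

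Consider case (b), and let $j_X$, $j_Y$ be the $j$-functions of the fibrations. If $j_Y$ is a constant other than $0$ and $1728$, then $Y$ has four singular fibres, all of type $I_0^*$. It contains sixteen disjoint $(-2)$-curves, so it is a Kummer surface \cite{N1} and (1) holds. We may thus assume that $j_Y$ is not constant. Then $j_X$ is not constant and $X$ is a K3 surface. A pole of order $n$ of $j_X$ gives a fibre of Euler number at least $n$, so $\deg j_X\leq24$.

The map $f$ factors through the pull-back of $Y$ to the base of $X$. If $X$ were birational to this pull-back, we would have $\deg j_X=\deg f\cdot\deg j_Y>24$. By indecomposability the two bases coincide. Let $K$ be their function field, $C$ the generic fibre of $X$, and $E$ the Jacobian of $C$. On generic fibres, $f$ is the quotient map $C\to C/N$ by a finite subgroup $N\subset E$ defined over $K$. It factors through $C/N[p]$, so $N=N[p]$. If $N$ had order $p$, then $j_X$ would factor through the modular cover $X_0(p)\to X(1)$, which has degree $p+1>24$. Hence $N=E[p]$ and $C/N=\mathrm{Pic}^p(C)$.
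\end{proof}

\section{Maps with affine monodromy}

We now derive a condition on periods which is stable under composition of maps.

\begin{definition}
Let $p$ be a prime. A dominant rational map between K3 or abelian surfaces is \emph{$p$-affine} if it is a composition of maps each of which either has degree prime to $p$, or has for monodromy group a primitive group of affine transformations of some $\mathbb F_p^k$. A map is \emph{solvable} if its monodromy group is solvable.
\end{definition}

Nothing is assumed about the factors of degree prime to $p$. A primitive group with a non-trivial abelian normal subgroup is affine over a prime field. Consequently solvable maps are $p$-affine for every $p$. So is any map whose monodromy group has a transitive abelian normal subgroup, since its indecomposable factors inherit this property. This applies to fibrewise isogenies and to maps induced by isogenies of abelian surfaces. Quotients of K3 surfaces by symplectic groups have degree prime to every $p\geq11$. Compositions of solvable maps are solvable.

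We shall use the following condition on a K3 or abelian surface $Y$:
\begin{equation}\tag{$*$}\label{star}
T_Y\otimes\Q\ \text{ has no Hodge automorphism of order $3$ or $4$.}
\end{equation}
It holds if $T_Y$ has odd rank. It also holds for the very general surface with a given period lattice of rank at least three.

\begin{theorem}\label{periods}
Let $p\geq487$ be a prime, and let $f:X\dto Y$ be a $p$-affine map from a K3 or abelian surface to a K3 surface satisfying \eqref{star}. Then there is an integer $m>0$ prime to $p$ for which one of the following holds.
\begin{enumerate}
\item There is a Hodge embedding $T_X(m)\hookrightarrow T_Y$, and $\deg f=p^{2k}m$ for some $k\geq0$.
\item There is a Hodge embedding $T_A(m)\hookrightarrow T_Y$ for some abelian surface $A$. In particular $\rho(Y)\geq17$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f$ as $X=X_0\dto X_1\dto\cdots\dto X_n=Y$, with factors as in the definition. By Lemma \ref{basic}, the Hodge structures $T_{X_i}\otimes\Q$ are isomorphic, so each $X_i$ satisfies \eqref{star}. The Jacobian of a fibration with $j=0$ or $1728$ has an automorphism which acts on the two-form with order $3$ or $4$. By Theorem \ref{torsor}, no K3 surface among the $X_i$ has such a fibration.

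Call an index $i$ \emph{special} if an abelian surface dominates $X_i$ by a map of degree prime to $p$. Suppose that $i\geq1$ is not special, so that $X_i$ is a K3 surface. Let $d_i$ be the degree of $X_{i-1}\dto X_i$. If $p\nmid d_i$, Lemma \ref{basic} gives a Hodge embedding $T_{X_{i-1}}(d_i)\hookrightarrow T_{X_i}$. Otherwise this factor is indecomposable, with fixed point ratio at most $1/p<1/483$. Cases (1) and (2) of Corollary \ref{indec} are excluded. Thus $d_i=p^2$ and $X_i\simeq J^p(X_{i-1})$, and Theorem \ref{torsor} gives a Hodge embedding $T_{X_{i-1}}\hookrightarrow T_{X_i}$.

If no index is special, we compose these embeddings and obtain (1). Otherwise let $i$ be the last special index, and let $A\dto X_i$ have degree $e$ prime to $p$. We compose $T_A(e)\hookrightarrow T_{X_i}$ with the later embeddings and obtain (2).
\end{proof}

\section{K3 surfaces covering a Kummer surface}

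Let $A$ be an abelian surface. Every sublattice of finite index of $T_A$, with the induced Hodge structure, is the period lattice of a unique K3 surface $Y$ (see \cite[\S2]{Mo}). By Theorem \ref{ma}, $Y$ dominates the K3 surface with period lattice $T_A$, which is a double cover of $\kum(A)$. We ask when there is a map in the opposite direction. If $\rho(A)\geq3$ there is always one, by Theorems \ref{morrison} and \ref{ma}.

\begin{theorem}\label{sandwich}
Let $A$ be an abelian surface of Picard number $1$ or $2$ satisfying \eqref{star}. Let $Y$ be a K3 surface with a Hodge embedding $T_Y\subset T_A$ whose index $n$ has no prime factor less than $487$. The following are equivalent.
\begin{enumerate}
\item $Y$ has a Shioda--Inose structure.
\item A Kummer surface dominates $Y$ by a map of degree two.
\item An abelian surface dominates $Y$ by a solvable map.
\item For each prime $p$ dividing $n$, an abelian surface dominates $Y$ by a $p$-affine map.
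\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{ma} gives $(1)\Rightarrow(2)$. A map of degree four is solvable, and solvable maps are $p$-affine, so $(2)\Rightarrow(3)\Rightarrow(4)$.

Assume (4), and let $r\in\{4,5\}$ be the rank of $T_Y$. By Theorem \ref{morrison}, a period lattice of rank $r$ of an abelian surface contains $U^{r-3}$. We show that $T_Y\otimes\Z_p$ contains $U^{r-3}\otimes\Z_p$ for every prime $p$. If $p\nmid n$, this holds because $T_Y\otimes\Z_p=T_A\otimes\Z_p$. If $p\mid n$, both cases of Theorem \ref{periods} give an embedding $T_{A'}(m)\hookrightarrow T_Y$ of finite index, with $A'$ abelian and $p\nmid m$. It remains to note that $U(m)\otimes\Z_p\simeq U\otimes\Z_p$.

A unimodular sublattice splits off, so $T_Y\otimes\Z_p\simeq (U^{r-3}\otimes\Z_p)\oplus L_p$. Write $T_A\simeq U^{r-3}\oplus L_0$. We may take $L_p=L_0\otimes\Z_p$ for $p\nmid n$. For $p\mid n$, Witt cancellation identifies $L_p$ with a lattice in $L_0\otimes\Q_p$. Hence there is an even lattice $L\subset L_0\otimes\Q$ with completions $L_p$, and $T_Y$ is in the genus of $U^{r-3}\oplus L$. This genus has a single class \cite[Corollary 1.13.3]{N3}. Theorem \ref{morrison} now gives (1).
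\end{proof}

As an example, let $A$ be a Jacobian of Picard number one, so that $T_A\simeq U^2\oplus\langle-2\rangle$, and let $p\geq487$ be a prime. The sublattices of index $p$ correspond to the hyperplanes $H$ of the quadratic space $T_A/pT_A$. They give pairwise non-isomorphic K3 surfaces, because the only Hodge isometries of $T_A\otimes\Q$ are $\pm1$. By Hensel's lemma, $T_Y\otimes\Z_p$ contains $U^2\otimes\Z_p$ exactly when $H$ is non-degenerate and split. The standard count of hyperplanes gives the following list. All the surfaces in it dominate $\kum(A)$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccc}
\hline
number of surfaces & hyperplane $H$ & solvable image of an abelian surface\\
\hline
$p^2(p^2+1)/2$ & non-degenerate, split & yes\\
$p^2(p^2-1)/2$ & non-degenerate, non-split & no\\
$p^3+p^2+p+1$ & degenerate & no\\
\hline
\end{tabular}
\end{center}
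\medskip

\noindent Setting $p=2$ in the first column gives the numbers $10$, $6$ and $15$ of sublattices of index two in Mehran's list \cite{Me}.

\section{K3 surfaces with $\rho\leq18$}

We end with Shafarevich's question in each Picard number. When $\rho=1$, Lemma \ref{key} gives a much better constant.

\begin{prop}\label{rankone}
Let $f:X\dto Y$ be a dominant rational map of degree greater than one between K3 surfaces of Picard number one. Then $\varphi(f)>1/7$. If $f$ is $p$-affine for a prime $p\geq7$, its degree is prime to $p$.
\end{prop}

\begin{proof}
As $Y$ is simply connected, $B$ has $s\geq1$ components. They are all ample, so $B$ is nef and $B^2\geq2s$. By \eqref{adj}, $\sum b_i\leq B^2+2s$. Lemma \ref{blowups} gives $\sum\nu_i\leq2B^2+6s\leq5B^2$, and Lemma \ref{key} with $P=B$ gives $1<7\varphi(f)$. Every surface between $X$ and $Y$ is also a K3 surface of Picard number one. Hence no factor of $f$ of degree greater than one has affine monodromy over $\mathbb F_p$ with $p\geq7$.
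\end{proof}

\begin{theorem}\label{threshold}
Let $1\leq\rho\leq20$, and let $p\geq487$ be a prime.
\begin{enumerate}
\item If $\rho\geq19$, any K3 surfaces $X$, $Y$ of Picard number $\rho$ satisfying \eqref{similar} admit a solvable map $X\dto Y$.
\item If $\rho\leq18$, there are K3 surfaces $X$, $Y$ of Picard number $\rho$ satisfying \eqref{similar} with no $p$-affine map $X\dto Y$, and hence no solvable one. If $\rho\geq2$, they can be chosen so that there is a $p$-affine map $Y\dto X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the known construction (\cite{In}, \cite{N4}, \cite[\S3]{Ma}). Both surfaces have Shioda--Inose structures, the associated abelian surfaces $A$ and $A'$ are isogenous, and one composes
$$X\dto\kum(A)\dto\kum(A')\dto Y .$$
The outer maps have degree two. The monodromy group of the middle one is abelian or has an abelian subgroup of index two.

We prove (2). For $\rho=17$ or $18$, take an abelian surface $A$ of Picard number $\rho-16$ satisfying \eqref{star}. Let $X=\kum(A)$, and let $Y$ have period lattice $pT_A\simeq T_A(p^2)$. The map $Y\dto X$ at the start of Section 5 is $p$-affine. The lattice $T_Y$ does not contain $U$, so $Y$ has no Shioda--Inose structure. A $p$-affine map $X\dto Y$, composed with $A\dto X$, would contradict Theorem \ref{sandwich}.

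For $2\leq\rho\leq16$, take an elliptic K3 surface $X$ with a section, of Picard number $\rho$ and satisfying \eqref{star}. Let $Y$ be a torsor of order $p$ under $X$. Then $X\simeq J^p(Y)$, which gives a $p$-affine map $Y\dto X$. By Theorem \ref{torsor}, $\det T_Y=p^2\det T_X$. If there were a $p$-affine map $X\dto Y$, Theorem \ref{periods} would give an embedding $T_X(m)\hookrightarrow T_Y$ with $p\nmid m$. Then $\det T_Y$ would divide $m^{22-\rho}\det T_X$, which is false.

For $\rho=1$, take $X$ of degree two, so that $T_X\simeq U^2\oplus E_8(-1)^2\oplus\langle-2\rangle$. By surjectivity of the period map, the sublattice $U^2\oplus E_8(-1)^2\oplus\langle-2p^2\rangle$ is the period lattice of a K3 surface $Y$. By Proposition \ref{rankone}, a $p$-affine map $X\dto Y$ would have degree prime to $p$. Lemma \ref{basic} then gives the same contradiction on determinants.
\end{proof}

\begin{remark}
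Let $Y$ satisfy \eqref{star} and $\rho(Y)\leq16$, and let $p\geq487$ be a prime. By Theorem \ref{periods}, $p$ occurs to an even power in the degree of every $p$-affine map onto $Y$. In particular no solvable map from a K3 surface onto $Y$ has degree $p$, and no $p$-affine self-map of $Y$ acts on the two-form by a rational multiple of $\sqrt p$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{periods} uses affine monodromy only through the bound on fixed points. Thus, for the pairs of Theorem \ref{threshold}(2), any dominant rational map $X\dto Y$ would have an indecomposable factor of degree divisible by $p$ and of fixed point ratio greater than $1/483$. We do not know whether such maps exist.
\end{remark}

\end{document}
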